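\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}_-}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ai}{Ai}

\begin{document}

\title[The golden rule at an energy-level crossing]{Predissociation at an energy-level crossing:\\ a short proof by the golden rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujii\'e, Martinez and Watanabe on the resonances of two coupled semiclassical Schr\"odinger operators, near the energy where a bonding and an anti-bonding potential cross. We start the complex distortion at a distance of order $h^{2/3}$ from the crossing point. An energy estimate then controls the anti-bonding channel, and the resonances are given by a convergent perturbation series whose first term is Fermi's golden rule.
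\end{abstract}

\maketitle

\section{Introduction}

Predissociation is the decay of a molecular bound state through its coupling with a dissociative electronic level. In the Born--Oppenheimer approximation it is modelled by two semiclassical Schr\"odinger operators $P_1$ and $P_2$, one with a well and the other without, coupled by a term of size $h$. The eigenvalues of $P_1$ turn into resonances, whose imaginary parts (widths) give the decay rates.

Below the energy at which the two potentials cross, the widths are exponentially small \cite{Kl,GrMa,As}. Above it, they are of polynomial size \cite{FMW3,AFH1}. The transition was described in dimension one by Fujii\'e, Martinez and Watanabe \cite{FMW1} (see also \cite{FMW2}). They found all the resonances with real part $\ord(h^{2/3})$ and imaginary part $\ord(h)$, and computed the term of order $h^{5/3}$ of their widths.

Their proof extends the uniform Airy approximation to complex energies and to growing solutions. It then builds four solutions of the system by iteration, and expands their $4\times4$ Wronskian to second order. Assal, Fujii\'e and Higuchi \cite{AFH2} have given another method, designed for tangential crossings, which also applies here. It uses the same kind of iterated solutions to compute a microlocal transfer matrix, from which the widths follow as in \cite{AFH1}.

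Here we deduce the theorem from ordinary perturbation theory for a simple eigenvalue. The obstacle to doing so is that the distorted resolvents of $P_1$ and $P_2$ both have size $h^{-1}$, which cancels the factor $h^2$ coming from the coupling (see \cite[Remark 2.2]{FMW1}). The work closest to ours in this respect is that of Briet and Martinez \cite{BrMa} on the survival amplitude. They take the resonances from \cite{FMW1}, and prove that the perturbation series converges, with ratio $\ord(h^{1/6})$, by a detailed study of the kernels constructed there.

We remove the obstacle by changing the contour. Resonances depend only on the two ends of the contour, so we may leave the real axis at a distance of order $h^{2/3}$ from the crossing. Almost all of the classically allowed region of $P_2$ is then distorted, and the resolvent of $P_2$ drops to $\ord(h^{-2/3})$. The well of $P_1$ stays real, so the spectral theorem still controls the resolvent of $P_1$. The series now converges with ratio $\ord(h^{1/3})$ by multiplication of norms, and its first term gives the width with the required accuracy. We need no asymptotic solutions of the system and no kernel estimates. Apart from elementary analysis, we use only three classical facts on the scalar equation, and Airy functions appear only at real energies.

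The general tools are known. The derivation of the golden rule from complex scaling goes back to Simon \cite{Si1}, as do contours with a corner \cite{Si2}, and the reduction to a scalar equation is Feshbach's. Our contour is analogous to the scaling up to the boundary that Sj\"ostrand and Zworski use for convex obstacles \cite{SjZw}, and the bound $\ord(h^{-2/3})$ is of the subelliptic type studied in \cite{DSZ}. The formal computation of a transition rate from the overlap of two Airy functions is in \cite[\S90]{LaLi}.

Section \ref{s2} states the theorem. In Section \ref{s3} we choose the contour and estimate the two scalar resolvents. The quantization condition is derived and solved in Section \ref{s4}, and the width is computed in Section \ref{s5}. The three scalar facts, called (F1)--(F3), are stated in the appendix.

\section{Assumptions and results}\label{s2}

Let $D_x=-i\,d/dx$ and
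$$
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=h^2D_x^2+V_j(x),
$$
where $W^*$ is the formal adjoint of $W$. The hypotheses are those used in \cite{FMW1}, except that we do not need $r_0(0)\neq0$.

\medskip
\noindent{\bf Assumption (A1)} $V_1$ and $V_2$ are real on $\R$ and holomorphic in $\Gamma=\{|\im x|<\delta_0\langle\re x\rangle\}$, where $\delta_0>0$ and $\langle t\rangle=(1+t^2)^{1/2}$.

\smallskip
\noindent{\bf Assumption (A2)} They have finite limits as $\re x\to\pm\infty$ in $\Gamma$, with $V_1(\pm\infty)>0$ and $V_2(-\infty)>0>V_2(+\infty)$.

\smallskip
\noindent{\bf Assumption (A3)} For some $x^*<0$, $V_1$ is negative on $(x^*,0)$ and positive outside $[x^*,0]$, while $V_2$ is positive on $(-\infty,0)$ and negative on $(0,+\infty)$. Moreover,
$$
V_1'(x^*)<0,\qquad \tau_1:=V_1'(0)>0,\qquad \tau_2:=-V_2'(0)>0 .
$$

\noindent{\bf Assumption (A4)} $W=r_0(x)+r_1(x)hD_x$, with $r_0,r_1$ bounded and holomorphic in $\Gamma$.

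\medskip
The solutions of $Pu=Eu$ are holomorphic in $\Gamma$. A number $E$ close to $0$ is a \emph{resonance}, written $E\in{\rm Res}(P)$, if some non-zero solution is square integrable both on $\R_-$ and on the ray $(1+i\theta)\R_+$. Here $\theta>0$ is any sufficiently small constant. This is the usual definition by complex distortion, as in \cite[Section 2]{FMW1}.

For small real $E$, let $\A(E)=\int\sqrt{E-V_1(x)}\,dx$, the integral being over $\{V_1<E\}$. This function is analytic near $0$, and $\A'(0)>0$. For $C_0>0$ and $k\in\Z$, put
$$
\mathcal D_h(C_0)=[-C_0h^{2/3},C_0h^{2/3}]-i[0,C_0h],\qquad
\lambda_k=\frac{(k+\frac12)\pi h-\A(0)}{\A'(0)\,h^{2/3}},
$$
and define
\begin{equation}\label{mu}
\mu(t)=\int_{\R}\ai\big(\tau_1^{-2/3}(\tau_1y-t)\big)\ai\big(-\tau_2^{-2/3}(\tau_2y+t)\big)\,dy .
\end{equation}
In the notation of \cite{FMW1}, $\mu=\mu_1+\mu_2$, where $\mu_1$ and $\mu_2$ are the contributions of $y>0$ and $y<0$.

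\begin{theorem}\label{main}
Assume (A1)--(A4) and fix any $C_0>0$. For $h$ small enough, there are complex numbers $E_k(h)$, indexed by the integers $k$ with $|\lambda_k|\le C_0+1$, such that
$$
{\rm Res}(P)\cap\mathcal D_h(C_0)=\{E_k(h)\}_k\cap\mathcal D_h(C_0)
$$
and, uniformly in $k$,
\begin{align}
\re E_k(h)&=\lambda_kh^{2/3}-\frac{\lambda_k^2\A''(0)}{2\A'(0)}\,h^{4/3}+\ord(h^{5/3}),\label{reE}\\
\im E_k(h)&=-\frac{\pi^2|r_0(0)|^2\,\mu(\lambda_k)^2}{(\tau_1\tau_2)^{1/3}\A'(0)}\,h^{5/3}+\ord(h^2).\label{imE}
\end{align}
\end{theorem}

\begin{remark}
The formula printed in \cite{FMW1} has $2(\mu_1^2+\mu_2^2)$ in place of $(\tau_1\tau_2)^{-1/3}\mu^2$, and takes $r_0(0)$ to be real. The two expressions agree when $\tau_1=\tau_2=1$, which is the case written out there, because then $\mu_1=\mu_2$. For general slopes the printed coefficient has to be corrected. Indeed, replacing $h,V_j(x),r_j(x)$ by $h/s,V_j(sx),sr_j(sx)$ preserves the resonances but multiplies the printed leading term by $s^{2/3}$. The misprint, and the right combination $(\tau_1\tau_2)^{-1/3}(\mu_1+\mu_2)^2$, were pointed out in \cite[Section 2]{AFH2}. With our normalization of $\A$, the factor in front of this combination is $\pi^2$.
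\end{remark}

\section{Scalar resolvents}\label{s3}

We write $\ell=h^{2/3}$, and let $E$ vary in
$$
\U=\{|\re E|\le(C_0+2)\ell,\ |\im E|\le C_0h\}.
$$
Throughout, $h$ is small, and $c,C$ denote positive constants independent of $h$, $E$ and $k$. We use the functions
$$
m(x)=\min(|x|,1),\qquad w(x)=(\ell+m(x))^{1/2}.
$$

\subsection{The contour}

By Cauchy's inequalities, $V_j^{(n)}(z)=o(|z|^{-n})$ for $n\ge1$ as $z\to\infty$ with $|\im z|\le\frac12\delta_0|\re z|$. Since also $V_2'<0$ near $0$, we can fix $X\ge1$ and then $K>0$ such that
$$
xV_2'\le\tfrac12|V_2|\ \text{ on }[X,+\infty),\qquad V_2'\le\tfrac12K|V_2|\ \text{ on }[0,X].
$$
Let $b=M\ell$, where $M$ is a large constant. The contour $\gamma$ is given by
$$
z(x)=x+i\theta f(x),\qquad
f(x)=\begin{cases}0,&x\le b,\\ X\,\dfrac{x-b}{X-b}\,e^{K(x-X)},&b\le x\le X,\\ x,&x\ge X.\end{cases}
$$

\begin{proposition}\label{contour}
If $\theta$ is fixed small enough, and then $M$ large enough, one has $|V_j(z)-E|\le Cw^2$ on $\gamma$, and
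\begin{align}
\re\big((V_1(z)-E)z'\big)&\ge cw^2\quad\text{for }x>b/2,\label{c1}\\
-\im\big((V_2(z)-E)z'\big)&\ge cw^2\quad\text{for }x>b,\label{c2}\\
\re\big((V_2(z)-E)z'\big)&\ge cw^2\quad\text{for }x<-b.\label{c3}
\end{align}
\end{proposition}

\begin{proof}
We have $0\le f\le|x|$, and $c\le f'\le C$ for $x>b$, uniformly in $b\le X/2$. The first bound follows from $V_j(0)=0$. Since $f/f'\le1/K$ on $(b,X)$ and $f/f'=x$ beyond $X$, our choices give $(fV_2)'\le\frac12f'V_2\le-cm$ for $x>b$. Moreover, $V_1\ge cm$ on $\R_+$ and $V_2\ge cm$ on $\R_-$. By Taylor's formula,
$$
V_j(z)z'=V_j(x)+i\theta(fV_j)'(x)+\ord(\theta^2m).
$$
For small fixed $\theta$, this proves \eqref{c1}--\eqref{c3} for $E=0$, with $m$ in place of $w^2$ and with $c$ independent of $M$. Finally $|Ez'|\le C\ell$, while $\ell\le2m/M$ for $|x|\ge b/2$, so it suffices to take $M$ large.
\end{proof}

We regard functions on $\gamma$ as functions of $x$, and write $\|\cdot\|$ and $\|\cdot\|_I$ for the norms of $L^2(\R,dx)$ and $L^2(I,dx)$. Differential operators act on $\gamma$ through $\partial=z'(x)^{-1}d/dx$, with coefficients evaluated at $z(x)$. Let $H^2_\gamma=\{u\in H^1:\partial u\in H^1\}$.

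By uniqueness in the Cauchy problem, the solutions of $Pu=Eu$ on $\gamma$ are the restrictions of the holomorphic ones. Since the coefficients are bounded, an $L^2$ solution has its derivatives in $L^2$. Thus \emph{the resonances are the eigenvalues of $P$ on $\gamma$, with domain $H_\gamma^2\oplus H_\gamma^2$.}

The operators $P_j$ are symmetric for the bilinear pairing $(u,v)=\int_\gamma uv\,dz$, which we also use to identify $H^{-1}$ with the dual of $H^1$. They map $H^1$ to $H^{-1}$, and an integration by parts gives
\begin{equation}\label{form}
q_j(u):=\big((P_j-E)u,\bar u\big)=\int_\R\Big(\overline{z'}\,|h\partial u|^2+(V_j(z)-E)z'\,|u|^2\Big)dx .
\end{equation}
Note that $\re z'=1$ and $\im z'\ge0$.

\subsection{The resolvent of $P_2$}

\begin{proposition}\label{p2}
For $E\in\U$, the operator $P_2-E:H^1\to H^{-1}$ has an inverse $R_2(E)$. The operator
$$
B(E)=h^2\,WR_2(E)W^*
$$
is bounded on $L^2$, holomorphic in $E$, and satisfies $\|wB(E)w\|\le Ch^2$.
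\end{proposition}

\begin{proof}
Let $N(u)^2=\|h\partial u\|^2+\|wu\|^2$, and let $N^*$ be the dual norm on $H^{-1}$. We have $|\im E|\,\|u\|^2\le C_0h^{1/3}N(u)^2$. Hence \eqref{form} and Proposition \ref{contour} give
\begin{align}
-\im q_2(u)&\ge c\|wu\|^2_{(b,\infty)}-C_0h^{1/3}N(u)^2,\label{imq}\\
\re q_2(u)&\ge cN(u)^2-C\|wu\|^2_{(-b,\infty)}.\notag
\end{align}
For a large constant $T$, it follows that
\begin{equation}\label{gar}
\re\big((1+iT)q_2(u)\big)\ge cN(u)^2-C\ell\|u\|^2_{(-b,b)} .
\end{equation}
By the theorems of Lax--Milgram and Rellich, $P_2-E$ is Fredholm of index $0$. Its invertibility will therefore follow from the estimate
\begin{equation}\label{apriori}
N(u)\le CN^*\big((P_2-E)u\big).
\end{equation}

If \eqref{apriori} fails, there are sequences $h\to0$, $E\in\U$ and $u$ with $N(u)=1$ and $N^*((P_2-E)u)\to0$. In particular $q_2(u)\to0$. The functions $y\mapsto\ell u(\ell y)$ are bounded in $H^1(\R)$. Along a subsequence they converge weakly and locally uniformly to some $U$, and $E/\ell\to\rho$. By \eqref{gar}, $U\not\equiv0$. By \eqref{imq}, $U=0$ on $(M,\infty)$.

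Now test $(P_2-E)u$ against $\ell^{-1}\chi(x/\ell)$, with $\chi\in C_0^\infty(\R)$. The norm $N$ of this test function is bounded, so in the limit
$$
(U'/\zeta')'+(\tau_2\zeta+\rho)\zeta'U=0,\qquad
\zeta(y):=\lim\frac{z(\ell y)}{\ell}=y+i\theta e^{-KX}(y-M)_+ .
$$
Thus $(U,U'/\zeta')$ solves a linear first order system with locally bounded coefficients, and vanishes for $y>M$. So $U\equiv0$, a contradiction which proves \eqref{apriori}.

Both $W$ and the transpose of $W^*$ have the form $a_0+a_1h\partial$ with $a_0,a_1$ bounded, and $w$ is bounded. Therefore $\|wWu\|\le CN(u)$ and, by duality, $N^*(W^*(wv))\le C\|v\|$. Together with \eqref{apriori}, this gives the bound on $B(E)$. Finally, $R_2(E)$ is holomorphic as the inverse of a holomorphic family.
\end{proof}

\subsection{The resolvent of $P_1$}

Let $\sigma$ be the spectrum of the self-adjoint operator $P_1$ on the real line. By (F3), near $0$ it consists of simple eigenvalues $e_k$ with $\A(e_k)=(k+\frac12)\pi h+\ord(h^2)$. For bounded $\lambda_k$, Taylor's formula gives
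\begin{equation}\label{ek}
e_k=\lambda_k\ell-\frac{\lambda_k^2\A''(0)}{2\A'(0)}\,\ell^2+\ord(h^2),\qquad e_{k+1}-e_k=\frac{\pi h}{\A'(0)}+o(h).
\end{equation}
Since $\pi/2<2<\pi$, the rectangles
$$
\Omega_k=\{|\re E-e_k|\le2h/\A'(0),\ |\im E|\le C_0h\}\subset\U,\qquad|\lambda_k|\le C_0+1,
$$
cover $\mathcal D_h(C_0)$, and satisfy $\Omega_k\cap\sigma=\{e_k\}$ and ${\rm dist}(\partial\Omega_k,\sigma)\ge ch$.

From now on we fix such a $k$, and let $\varphi$ be the real normalized eigenfunction associated with $e_k$. It is a multiple of the solution $J_1$ of (F1), which decays exponentially in a sector containing the right ends of $\R$ and $\gamma$. Thus $\varphi\in H_\gamma^2$, and $(\varphi,\varphi)=1$ by Cauchy's theorem. The projection $\Pi u=(u,\varphi)\varphi$ commutes with $P_1$.

\begin{proposition}\label{p1}
For $E\in\Omega_k$, the operator $P_1-E$ is a bijection from $H_\gamma^2\cap\ker\Pi$ onto $L^2\cap\ker\Pi$. The reduced resolvent $S(E)=(P_1-E)^{-1}(1-\Pi)$ is holomorphic, and
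$$
\|S(E)\|\le Ch^{-1},\qquad \|w^{-1}\varphi\|^2\le Ch^{-1/3}.
$$
\end{proposition}

\begin{proof}
By \eqref{c1}, $\re q_1(u)\ge cN(u)^2-C\|u\|^2_{(x^*-1,b)}$, so $P_1-E$ is Fredholm of index $0$ as before. By (F1), a solution of $(P_1-E)u=0$ is square integrable at the right end of $\gamma$ exactly when it is so on $\R_+$. Hence the kernel is trivial for $E\ne e_k$, and is $\C\varphi$ for $E=e_k$. This proves the bijectivity, the holomorphy of $S$, and the existence of $R_1=(P_1-E)^{-1}$ on $\gamma$ for $E\neq e_k$.

Let $\chi$ be $0$ for $x\le b/2$, $1$ for $x\ge b$, and affine in between. As $\gamma$ is real on the support of $\chi'$, \eqref{c1} gives, for $u\in H^2_\gamma$,
$$
c\ell\|\chi u\|^2\le\re q_1(\chi u)=\re\big((P_1-E)u,\chi^2\bar u\big)+h^2\|\chi'u\|^2 .
$$
Since $h^2|\chi'|^2\le C\ell$, we obtain
\begin{equation}\label{tail}
\|u\|_{(b,\infty)}\le C\|u\|_{(0,b)}+C\ell^{-1}\|(P_1-E)u\|.
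\end{equation}

By (F2) and (F3), $|\varphi|^2\le C(\ell+|x|)^{-1/2}$ on $[x^*/2,b]$. So \eqref{tail}, with $E=e_k$, gives $\|\varphi\|^2_{(b,\infty)}\le C\ell^{1/2}$, and in particular $\|\Pi\|\le C$. Splitting the line at $x^*/2$ and $b$, we get
$$
\|w^{-1}\varphi\|^2\le C+C\int_\R(\ell+|x|)^{-3/2}dx+C\ell^{-1/2}\le Ch^{-1/3}.
$$

Now let $E\in\partial\Omega_k$, and let $\one$ be the indicator function of $\{x<b\}$. The operator $\one R_1\one$ is the same on $\gamma$ as on $\R$. Indeed, when the right-hand side is supported in $x\le b$, the $L^2$ solution on $\R$ is a multiple of $J_1$ beyond $b$, and so continues to an $L^2$ solution on $\gamma$. The spectral theorem therefore gives $\|\one R_1\one\|\le Ch^{-1}$. We apply in turn \eqref{tail}, the symmetry of $R_1$ for $(\cdot,\cdot)$, and \eqref{tail} again:
$$
\|R_1\|\le C\big(\|\one R_1\|+\ell^{-1}\big)\le C\big(\|R_1\one\|+\ell^{-1}\big)\le C\big(\|\one R_1\one\|+\ell^{-1}\big).
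$$
Thus $\|S(E)\|\le Ch^{-1}$ on $\partial\Omega_k$, and the maximum principle extends this bound to $\Omega_k$.
\end{proof}

\section{Quantization condition}\label{s4}

\begin{proposition}\label{quant}
The rectangle $\Omega_k$ contains exactly one resonance $E_k(h)$. It satisfies $E_k(h)=e_k+\ord(h^{5/3})$ and, more precisely,
\begin{equation}\label{second}
E_k(h)=e_k-\big(B(e_k)\varphi,\varphi\big)+\ord(h^2).
\end{equation}
\end{proposition}

\begin{proof}
The second row of the system reads $u_2=-hR_2(E)W^*u_1$. So $E$ is a resonance if and only if $(P_1-E-B)u_1=0$ for some non-zero $u_1\in H^2_\gamma$, where $B=B(E)$. Applying $1-\Pi$ and $\Pi$, and writing $a=(u_1,\varphi)$, we split this equation into
$$
u_1=a\varphi+SBu_1,\qquad(e_k-E)a=(Bu_1,\varphi).
$$
Since $w^2\ge\ell$, Propositions \ref{p2} and \ref{p1} give $\|SB\|\le Ch^{-1}h^2\ell^{-1}=Ch^{1/3}$. The first equation thus has the unique solution $u_1=a\sum_{n\ge0}(SB)^n\varphi$, which lies in $H^2_\gamma$ and satisfies $(u_1,\varphi)=a$. Hence the resonances in $\Omega_k$ are the roots of
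\begin{equation}\label{qc}
E-e_k+F(E)=0,\qquad F(E):=\sum_{n\ge0}\big(B(SB)^n\varphi,\varphi\big).
\end{equation}
By the same two propositions, the term of index $n$ is bounded by
$$
C\|w^{-1}\varphi\|^2\,\|wBw\|^{n+1}\,\|w^{-1}Sw^{-1}\|^n\le Ch^{5/3}(Ch^{1/3})^n .
$$
So $F$ is holomorphic on $\Omega_k$, with $F=\ord(h^{5/3})$ and $F=(B\varphi,\varphi)+\ord(h^2)$.

On $\partial\Omega_k$ we have $|E-e_k|\ge ch$. By Rouch\'e's theorem, \eqref{qc} has exactly one root $E_k(h)$, and $E_k(h)-e_k=\ord(h^{5/3})$. Cauchy's inequality gives $F'=\ord(h^{2/3})$ on the segment joining these two points. Thus $F(E_k(h))=F(e_k)+\ord(h^{7/3})$, and \eqref{second} follows.
\end{proof}

In view of \eqref{ek}, this proves all of Theorem \ref{main} except \eqref{imE}.

\section{Completion of the proof}\label{s5}

It remains to compute the imaginary part of \eqref{second}. From now on the energy is the real number $e_k$.

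The real solution $\psi_2$ of (F2) can be written on $\R$ as $\alpha\im J$, where $\alpha>0$ and $J$ is the outgoing solution $J_2$ of (F1) multiplied by a constant of modulus one. The upper limit of $(e_k-V_2)^{1/4}|\psi_2|$ at $+\infty$ equals $\alpha$ by (F1), and $1+\ord(h)$ by (F2). So $\alpha=1+\ord(h)$. We set
$$
\psi=\psi_2/\alpha,\qquad g=W^*\varphi,\qquad \I=\int_\R\psi g\,dx .
$$

\begin{proposition}[Golden rule]\label{golden}
One has $\im\big(B(e_k)\varphi,\varphi\big)=h|\I|^2$.
\end{proposition}

\begin{proof}
Evaluating the Wronskian at $+\infty$ on $\R$, we find
\begin{equation}\label{wr}
h(J\psi'-J'\psi)=h\im(\bar JJ')=1 .
\end{equation}
As $\psi$ decays at the left end of $\gamma$ and $J$ at its right end, $v=R_2(e_k)g$ is given by the usual Green function:
$$
v(z)=\frac1h\Big(J(z)\int_{-\infty}^z\psi g+\psi(z)\int_z^{\infty}Jg\Big).
$$
An integration by parts gives $(B(e_k)\varphi,\varphi)=h^2\int_\gamma vg^\sharp\,dz$, where $g^\sharp(z)=\overline{g(\bar z)}$. By (F1), the products of $g$ or $g^\sharp$ with $\psi$ or $J$ decay exponentially between $\gamma$ and $\R_+$. For each fixed $h$, Cauchy's theorem therefore moves all these integrals to $\R$.

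On $\R$ we have $(P_2-e_k)v=g$. The function $v$ tends to $0$ at $-\infty$ and $v-h^{-1}\I J$ tends to $0$ at $+\infty$, together with their derivatives. So, by Green's formula and \eqref{wr},
$$
\im\int_\R v\bar g\,dx=h^2\lim_{x\to+\infty}\im(\bar vv')=h^{-1}|\I|^2 .\qedhere
$$
\end{proof}

\begin{proposition}\label{overlap}
One has
$$
\I=\frac{\pi\,\overline{r_0(0)}\,\mu(\lambda_k)}{(\tau_1\tau_2)^{1/6}\A'(0)^{1/2}}\,h^{1/3}+\ord(h^{2/3}).
$$
\end{proposition}

\begin{proof}
Let $L=|\ln h|$. By (F2) and (F3), $\psi$ is $\ord(h^{-1/6})$ on $\R$ and $\ord(h^\infty)$ in $L^2(-\infty,-L\ell)$, while $g$ is $\ord(h^\infty)$ in $L^1(L\ell,\infty)$. Also $g$ is bounded in $L^2(\R)$, because $\int_\R|h\varphi'|^2=\int_\R(e_k-V_1)\varphi^2$. So, up to $\ord(h^\infty)$, only the points $x=\ell y$ with $|y|\le L$ contribute to $\I$.

Let $t_1(y)$ and $t_2(y)$ be the arguments of the two Airy functions in \eqref{mu}, at $t=\lambda_k$. For $|y|\le L$, Taylor's formula and \eqref{ek} show that the functions $\xi_j$ of (F2) satisfy $\xi_j(\ell y)/\ell=t_j(y)+\ord(\ell L^2)$ and $|\xi_j'(\ell y)|=\tau_j^{1/3}+\ord(\ell L)$. Then (F2) gives
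$$
h^{1/6}\psi_j(\ell y)=\sqrt\pi\,\tau_j^{-1/6}\ai(t_j(y))+\ord(\ell L^3),\qquad
|h\psi_1'\psi_2|(\ell y)\le Ce^{-|y|}.
$$
On the same interval, $W^*\psi_1=\big(\overline{r_0(0)}+\ord(\ell L)\big)\psi_1+\ord(1)\,h\psi_1'$. Therefore
$$
\int_{-L\ell}^{L\ell}\psi_2W^*\psi_1\,dx=\frac{\pi\,\overline{r_0(0)}\,h^{1/3}}{(\tau_1\tau_2)^{1/6}}\int_{-L}^L\ai(t_1)\ai(t_2)\,dy+\ord(hL^4+\ell).
$$
The last integral is $\mu(\lambda_k)+\ord(h^\infty)$. We conclude by (F3) and $\alpha=1+\ord(h)$.
\end{proof}

Propositions \ref{quant} and \ref{golden} give $\im E_k(h)=-h|\I|^2+\ord(h^2)$, and Proposition \ref{overlap} turns this into \eqref{imE}. Theorem \ref{main} is proved.

\section{Appendix}\label{s6}

We state the three classical results on the scalar equations that were used above.

\subsection*{(F1) Liouville--Green solutions at infinity}
Here $h$ is fixed, and no uniformity in $h$ is needed. Let $E\in\U$, with $E$ real if $j=2$, and let $\Sigma=\{|\im z|\le\theta\re z\}$. For large $z\in\Sigma$, put $p_j=(E-V_j)^{1/2}$, with $\im p_1>0$ and $\re p_2>0$, and fix a large real $x_0$. \emph{The equation $(P_j-E)u=0$ has a solution $J_j$ such that}
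$$
J_j(z)\sim p_j(z)^{-1/2}\exp\Big(\frac ih\int_{x_0}^zp_j\Big),\qquad hJ_j'\sim ip_jJ_j\qquad(z\to\infty\text{ in }\Sigma).
$$
This is \cite[Chapter 6, Theorem 11.1]{Ol}. To apply it, join $z$ to the ray $(1+i\theta)\R_+$ by a segment of slope $2\theta$, and then follow the ray. Along this path $\im\int p_j$ increases, and the error-control function has variation $\ord(|z|^{-1})$, since $|V_j'|^2+|V_j''|=\ord(|z|^{-2})$.

In particular, $J_1$ and $J_1'$ are $\ord(e^{-c|z|/h})$ in $\Sigma$, and $J_2$ decays exponentially on $(1+i\theta)\R_+$. On a ray where $J_j$ decays exponentially, its multiples are the only $L^2$ solutions, because the Wronskian of two such solutions is constant and integrable. Every solution for $j=2$ is a combination of $J_2(z)$ and $\overline{J_2(\bar z)}$, and so is $\ord(e^{C\theta|z|/h})$ in $\Sigma$. These constants $c$ and $C$ do not depend on $\theta$, and we take $\theta<c/C$.

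\subsection*{(F2) Airy approximation at real energies}
Let $E$ be real and small. We work on $[x^*/2,+\infty)$ if $j=1$, and on $\R$ if $j=2$. There $V_j-E$ has a single zero $x_j$. The function $\xi_j$ with the sign of $V_j-E$ and with
$$
\tfrac23|\xi_j(x)|^{3/2}=\Big|\int_{x_j}^x|V_j-E|^{1/2}\Big|
$$
is smooth in $(x,E)$, and satisfies $\xi_j'\neq0$ and $(\xi_j')^2\xi_j=V_j-E$. \emph{The equation $(P_j-E)u=0$ has a real solution}
$$
\psi_j(x)=\sqrt\pi\,h^{-1/6}\,|\xi_j'(x)|^{-1/2}\,(\ai+\eta_j)\big(\xi_j(x)/\ell\big),
$$
\emph{where, uniformly on the whole interval,}
$$
|\eta_j(t)|+\langle t\rangle^{-1/2}|\eta_j'(t)|\le Ch\,\langle t\rangle^{-1/4}\exp\big(-\tfrac23t_+^{3/2}\big).
$$
This is \cite[Chapter 11, Theorem 3.1]{Ol}. The error-control function has bounded variation, uniformly in $E$, because its derivative is $\ord(|x-x_j|^{-1/2})$ near $x_j$ and $\ord(x^{-2})$ at infinity.

The function $\ai$ obeys the same bound as $\eta_j$, without the factor $h$. Its asymptotics at $-\infty$ show that, in the classically allowed region and at a fixed distance from $x_j$,
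$$
\psi_j=(E-V_j)^{-1/4}\Big(\sin\Big(\frac{2|\xi_j|^{3/2}}{3h}+\frac\pi4\Big)+\ord(h)\Big).
$$

\subsection*{(F3) The Bohr--Sommerfeld rule}
\emph{Near $0$, the spectrum of $P_1$ on $L^2(\R)$ consists of simple eigenvalues $e_k$, one for each $k$ such that $(k+\frac12)\pi h$ is near $\A(0)$, and}
$$
\A(e_k)=(k+\tfrac12)\pi h+\ord(h^2).
$$
\emph{With a suitable choice of sign, the real normalized eigenfunction is}
$$
\varphi=\big(\A'(e_k)^{-1/2}+\ord(h^{1/3})\big)\,\psi_1\quad\text{on }[x^*/2,+\infty).
$$
See \cite[Theorems 4.1 and 4.4]{Ya}. The last formula says that $\varphi$ oscillates in the well with amplitude close to $\A'(e_k)^{-1/2}(e_k-V_1)^{-1/4}$, where $\A'(e_k)=\frac12\int(e_k-V_1)^{-1/2}dx$. (In the arXiv version of \cite{Ya}, $\pi^{1/2}$ and $\pi^{-1/2}$ are interchanged both in the oscillatory asymptotics and in the normalizing constant. This does not affect the amplitude.)

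\end{document}
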